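# A short proof of Lechner's factorization theorem for bi-parameter Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lechner proved that the identity on the dyadic Hardy space $H^p_n(H^q_n)$ factors through every operator with large diagonal on $H^p_N(H^q_N)$, with $N$ linear in $n$, and likewise for the dual spaces. We give a self-contained proof of about one page. Cutting the square into vertical strips reduces the theorem to a statement about $\ell^p$-sums of an arbitrary space with a 1-unconditional basis. That statement follows from a single second-moment estimate. The proof also improves the bound on $N$.

## 1. The theorem

Scalars are real. A basis $(e_i)$ is *1-unconditional* if $\|\sum a_ie_i\|\le\|\sum b_ie_i\|$ whenever $|a_i|\le|b_i|$ for all $i$. In that case, changes of sign are isometries and coordinate projections are contractions. An operator has *$\delta$-large diagonal* if all diagonal entries of its matrix have modulus at least $\delta$. Rescaling the basis vectors does not change these entries.

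Let $\mathcal D_{\le k}$ be the set of dyadic intervals in $[0,1)$ of length at least $2^{-k}$. The Haar function $h_I$ equals $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. Put $h_{I\times J}(x,y)=h_I(x)h_J(y)$.

For $1\le p,q<\infty$, the space $H_k=H^p_k(H^q_k)$ consists of the functions $f=\sum_R a_Rh_R$, where $R=I\times J$ with $I,J\in\mathcal D_{\le k}$. Its norm is

$$
\|f\|=\Big(\int_0^1\|\mathbb Sf(x,\cdot)\|_{L^q[0,1)}^p\,dx\Big)^{1/p},
\qquad
\mathbb Sf=\Big(\sum_R a_R^2\mathbf 1_R\Big)^{1/2}.
$$

Thus $(h_R)$ is a 1-unconditional basis, and $\dim H_k<4^{k+1}$. We identify $H_k^*$ with the same vector space through the pairing $\langle f,g\rangle=\iint fg$. In either space, the diagonal entries of an operator $T$ are the numbers $\langle Th_R,h_R\rangle/|R|$.

Throughout, $0<\delta\le\Gamma$, $\eta>0$, and

$$
K=\frac{\Gamma}{\delta}\Big(1+\frac1\eta\Big)>1 .
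$$

**Theorem 1.** *Let $1\le p,q<\infty$, and let $(V_k)$ be either $(H_k)$ or $(H_k^*)$. Let $n\ge0$ and $N$ be integers with*

$$
N\ge 9(n+1)+2\log_2K. \tag{1}
$$

*If $T:V_N\to V_N$ has $\|T\|\le\Gamma$ and $\delta$-large diagonal, then there are operators $E:V_n\to V_N$ and $F:V_N\to V_n$ with*

$$
FTE=\mathrm{Id}_{V_n},\qquad \|E\|\,\|F\|\le\frac{1+\eta}{\delta}.
$$

The assumption $\delta\le\Gamma$ is no restriction, since diagonal entries are bounded in modulus by $\|T\|$.

### Previous results

The model for such statements is the restricted invertibility theorem of Bourgain and Tzafriri [2]. For $H^p_n(H^q_n)$, the first bound on $N$ was a nested exponential in $n$, due to Lechner [6]. The best previous result is the main theorem of Lechner [8], which is the conclusion of Theorem 1 for

$$
N=41(n+3)+\lfloor4\log_2K\rfloor .
$$

This value satisfies (1), so Theorem 1 contains that theorem in full.

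The proof in [8] extends Lechner's one-parameter argument [7]. The method has since been developed for one-parameter Haar system Hardy spaces [9] and for independent sums [3, 4]. I know of no other proof of the linear bound in two parameters.

The proof in [8], described here as in its arXiv version, has two main ingredients.

1. It builds a block basis by refining both variables. The associated embedding and projection are bounded using Jones' compatibility condition, Capon's local product condition, and a projection theorem from [5].
2. It randomizes this block basis with products of signs, one factor for each variable. This gives four families of random variables. Their second moments split into 21 patterns of coinciding indices, most of which are estimated twice.

### What is new

We use only one fact about the Hardy spaces besides unconditionality: a subset of the Haar basis of $H_N$ spans an isometric copy of $\ell^p_M(H_n)$, where $M=2^{N-n}$. The factorization is then proved in $\ell^p_M(X)$ for an *arbitrary* space $X$ with a 1-unconditional basis (Proposition 2).

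This removes both ingredients above. The second variable is never refined, and Hölder's inequality replaces the projection theorem. Each basis vector gets its own independent sign, so there is one second moment to estimate. It is controlled by an elementary bound for matrices on $\ell^p_M$, in which $q$ does not appear.

From [7, 8] I keep the idea of almost diagonalizing by random signs and second moments, and of estimating a matrix by rows or by columns, whichever is better. The use of signs to preserve a large diagonal goes back to Andrew [1].

Sections 2 and 3 contain the whole proof and use no cited result. Section 4 is optional. It lowers the coefficient of $n$ in (1) to $3$ and treats any number of parameters.

## 2. Operators on $\ell^p_M(X)$

Let $X$ have a 1-unconditional basis $e_1,\dots,e_d$. The space $\ell^p_M(X)$ consists of the tuples $(f_u)_{0\le u<M}$ of vectors in $X$, normed by the $\ell^p$-norm of $(\|f_u\|)_u$. Write $e_{ui}$ for the copy of $e_i$ in the $u$-th summand. These vectors form a 1-unconditional basis of $\ell^p_M(X)$.

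**Proposition 2.** *Let $1\le p\le\infty$ and $M\ge2d^4K^2$. If an operator $T$ on $\ell^p_M(X)$ has $\|T\|\le\Gamma$ and $\delta$-large diagonal, then there are $E:X\to\ell^p_M(X)$ and $F:\ell^p_M(X)\to X$ with $FTE=\mathrm{Id}_X$ and $\|E\|\|F\|\le(1+\eta)/\delta$.*

*Proof.* Normalize so that $\|e_i\|=1$, and write $Te_{vj}=\sum_{u,i}t_{ui,vj}\,e_{ui}$. After composing $T$ on the right with a change of signs, which can be absorbed into $E$, we may assume that $t_{ui,ui}\ge\delta$ for all $u,i$.

**A matrix bound.** Fix $i$ and $j$. Each of the families $(e_{vj})_v$ and $(e_{ui})_u$ is an isometric copy of the unit vector basis of $\ell^p_M$. Since coordinate projections are contractions, the $M\times M$ matrix $(t_{ui,vj})_{u,v}$ has norm at most $\Gamma$ on $\ell^p_M$. So its columns have $\ell^p$-norm at most $\Gamma$, and its rows have $\ell^{p'}$-norm at most $\Gamma$, where $1/p+1/p'=1$. One of $p,p'$ is at most $2$, and the corresponding norm dominates the Euclidean norm. Hence

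$$
\sum_{u,v}t_{ui,vj}^2\le M\Gamma^2. \tag{2}
$$

**A random compression.** Let $\varepsilon_{ui}$ be independent uniform signs, and let $D_u$ be the isometry of $X$ given by $D_ue_i=\varepsilon_{ui}e_i$. Define $E:X\to\ell^p_M(X)$ and $A:\ell^p_M(X)\to X$ by

$$
Ef=(D_uf)_u,\qquad A\big((f_u)_u\big)=\frac1M\sum_uD_uf_u .
$$

Then $\|E\|=M^{1/p}$, and $\|A\|\le M^{-1/p}$ by Hölder's inequality. The operator $S=ATE$ on $X$ has matrix entries

$$
s_{ij}=\frac1M\sum_{u,v}\varepsilon_{ui}\,\varepsilon_{vj}\,t_{ui,vj}.
$$

Write $S=\Delta+Z$, where $\Delta$ collects the terms with $(u,i)=(v,j)$ and $Z=(z_{ij})$ collects the rest. The operator $\Delta$ is diagonal, with entries $\frac1M\sum_ut_{ui,ui}\ge\delta$. By unconditionality, $\|\Delta f\|\ge\delta\|f\|$ for all $f\in X$.

The products $\varepsilon_\alpha\varepsilon_\beta$, indexed by unordered pairs of distinct indices, are orthonormal. Each occurs at most twice in the sum defining $z_{ij}$. Therefore $(a+b)^2\le2a^2+2b^2$ and (2) give

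$$
\mathbb E\,z_{ij}^2\le\frac2{M^2}\sum_{u,v}t_{ui,vj}^2\le\frac{2\Gamma^2}{M}.
$$

Every matrix unit has norm one on $X$, so

$$
\mathbb E\|Z\|\le\sum_{i,j}\mathbb E|z_{ij}|\le d^2\,\Gamma\sqrt{2/M}\le\frac\Gamma K. \tag{3}
$$

**Inversion.** Choose signs for which $\|Z\|\le\Gamma/K=\delta\eta/(1+\eta)$. Then

$$
\|Sf\|\ge\|\Delta f\|-\|Zf\|\ge\frac{\delta}{1+\eta}\|f\|\qquad(f\in X).
$$

Since $X$ is finite-dimensional, $S$ is invertible and $\|S^{-1}\|\le(1+\eta)/\delta$. Put $F=S^{-1}A$. Then $FTE=\mathrm{Id}_X$ and $\|E\|\|F\|\le(1+\eta)/\delta$. ∎

## 3. Proof of Theorem 1

It suffices to treat $V_k=H_k$. Indeed, if $T$ acts on $H_N^*$, then $T^*$ acts on $H_N$ with the same norm and diagonal. A factorization $FT^*E=\mathrm{Id}$ gives $E^*TF^*=\mathrm{Id}$ with the same product of norms.

Put $M=2^{N-n}$ and $d=\dim H_n<4^{n+1}$. By (1),

$$
M\ge2^{8n+9}K^2\ge2d^4K^2 .
$$

For $I\in\mathcal D_{\le n}$ and $0\le u<M$, let $I_u=(u+I)/M$. This interval belongs to $\mathcal D_{\le N}$ and lies in $[u/M,(u+1)/M)$. Define $U:\ell^p_M(H_n)\to H_N$ by sending the $u$-th copy of $h_{I\times J}$ to $M^{1/p}h_{I_u\times J}$.

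For $f=(f_u)_u$ and $u/M\le x<(u+1)/M$, we have

$$
\mathbb S(Uf)(x,y)=M^{1/p}\,(\mathbb Sf_u)(Mx-u,y).
$$

Consequently,

$$
\|Uf\|^p=\sum_u\int_{u/M}^{(u+1)/M}\big\|(\mathbb Sf_u)(Mx-u,\cdot)\big\|_{L^q}^p\,M\,dx=\sum_u\|f_u\|^p .
$$

Thus $U$ is an isometry onto the span of a subset of the Haar basis. Let $P$ be the coordinate projection onto that span.

The operator $T'=U^{-1}PTU$ on $\ell^p_M(H_n)$ has norm at most $\Gamma$, and its diagonal entries are among those of $T$. Proposition 2 gives $E',F'$ with $F'T'E'=\mathrm{Id}_{H_n}$ and $\|E'\|\|F'\|\le(1+\eta)/\delta$. The operators $E=UE'$ and $F=F'U^{-1}P$ have the required properties. ∎

## 4. Optional complements

The proof of Lechner's theorem is complete. The same operators $E$ and $A$ give a better bound if (3) is replaced by the standard techniques of decoupling by a random subset and passing to a net (see [2] and [10, Chapters 4 and 6]).

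**Proposition 3.** *Proposition 2 also holds under the condition $M\ge576\,dK^2$. Consequently, Theorem 1 also holds under the condition*

$$
N\ge3n+12+2\log_2K .
$$

*Proof.* Taking adjoints replaces $(X,p)$ by $(X^*,p')$, so we may assume $p\ge2$. Keep the normalizations and notation of Section 2. By the inversion step, it suffices to prove that $\mathbb E\|Z\|\le24\,\Gamma\sqrt{d/M}$.

For a set $\sigma$ of indices $(u,i)$, let $P_\sigma$ be the corresponding coordinate projection, and put

$$
Z_\sigma=AP_\sigma T(\mathrm{Id}-P_\sigma)E .
$$

For distinct indices $\alpha,\beta$, exactly one quarter of all sets $\sigma$ contain $\alpha$ but not $\beta$. Hence $Z$ is four times the average of the $Z_\sigma$. It remains to show that $\mathbb E\|Z_\sigma\|\le6\,\Gamma\sqrt{d/M}$ for each fixed $\sigma$.

Fix unit vectors $f\in X$ and $\varphi\in X^*$. The vector

$$
w=(w_u)_u=P_\sigma T(\mathrm{Id}-P_\sigma)Ef
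$$

depends only on the signs outside $\sigma$, and $\|w\|\le\Gamma M^{1/p}$. Since $p\ge2$, Hölder's inequality gives $\sum_u\|w_u\|^2\le M\Gamma^2$. Writing $w_u=\sum_iw_{ui}e_i$, we have

$$
\varphi(Z_\sigma f)=\sum_{(u,i)\in\sigma}\varepsilon_{ui}c_{ui},\qquad c_{ui}=\frac{w_{ui}\,\varphi(e_i)}{M}.
$$

By unconditionality, $\sum_i|c_{ui}|\le\|w_u\|/M$, so $\sum_{u,i}c_{ui}^2\le\Gamma^2/M$. Conditioning on the signs outside $\sigma$ and using $\cosh t\le e^{t^2/2}$, we obtain

$$
\mathbb E\exp\big(\lambda\varphi(Z_\sigma f)\big)\le\exp\Big(\frac{\lambda^2\Gamma^2}{2M}\Big)\qquad(\lambda>0).
$$

Choose maximal $\frac14$-separated subsets of the unit spheres of $X$ and $X^*$. They are $\frac14$-nets, and each has at most $9^d$ points by comparison of volumes. Approximating a norming pair by net points shows that the maximum of $\varphi(Z_\sigma f)$ over the two nets is at least $\frac12\|Z_\sigma\|$. By Jensen's inequality,

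$$
\exp\Big(\frac\lambda2\,\mathbb E\|Z_\sigma\|\Big)\le81^d\exp\Big(\frac{\lambda^2\Gamma^2}{2M}\Big).
$$

Take $\lambda=3\sqrt{dM}/\Gamma$. Since $\ln81<9/2$, this gives $\mathbb E\|Z_\sigma\|\le6\,\Gamma\sqrt{d/M}$, as required.

For the last assertion, repeat Section 3 with $M=2^{N-n}\ge2^{10}\,4^{n+1}K^2\ge576\,dK^2$. ∎

**Any number of parameters.** In Section 3, the variable $y$ and the norm taken in it were left untouched. The same argument therefore applies to the $r$-parameter spaces $H_n^{p_1}(\cdots(H_n^{p_r}))$, normed by the mixed $L^{p_1}(\cdots(L^{p_r}))$-norm of the square function, and to their duals. All exponents $1\le p_1,\dots,p_r\le\infty$ are allowed, with a supremum replacing the integral in $x$ when $p_1=\infty$. Here $d<2^{r(n+1)}$, so the conclusion of Theorem 1 holds whenever

$$
N\ge n+r(n+1)+10+2\log_2K .
$$

For $r=1$, this improves the bound $19(n+2)+\lfloor4\log_2K\rfloor$ of [7] to $2n+11+2\log_2K$. I do not claim that these bounds are optimal.
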